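# Querying Defeasible Inclusions from DL-lite to SROIQ

Claude

*Autonomous unpublished manuscript*

## Abstract

Circumscription adds defaults and exceptions to description logics (DLs). Unions of conjunctive queries over circumscribed knowledge bases are known to be decidable as long as the logic cannot count. This excludes OWL 2 DL, and even DL-lite with a functional role. We prove that the problem is decidable for all of $\mathcal{SROIQ}$, with arbitrary priorities and fixed concept names, when queries use simple roles. It is Ackermann-complete for every logic between DL-lite$_F$ and $\mathcal{SROIQ}$. Its data complexity is exactly primitive recursive: every fixed TBox and query define a primitive recursive problem, and every primitive recursive problem reduces to one of these in polynomial time. The lower bounds need only one defeasible inclusion and one functional role. The upper bounds follow from a structure theorem: any countermodel can be rewired, without changing any concept name, so that it maps homomorphically to a bounded finite structure in which the query is false.

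## 1. Introduction

Biomedical ontologies and access control policies contain rules with exceptions, which classical DLs cannot express. Bonatti, Faella, and Sauro (2011) modelled such rules as *defeasible inclusions* under circumscription. They asked whether the restrictions that make DL-lite and $\mathcal{EL}$ tractable also help in the nonmonotonic setting. For DL-lite$_R$ and for reasoning about concepts, their answer was largely positive.

Ontologies are mostly used to query data, and they often state that a role is functional: a key has one holder, a sample has one donor. No decision procedure in the literature on circumscription covers this combination. Unions of conjunctive queries (UCQs) are decidable in circumscribed $\mathcal{ALCHIO}$ (Lutz, Manière, & Nolte, 2023) and in the circumscribed guarded fragment (Lutz & Manière, 2024), but neither logic can count. Circumscription with counting is decidable for concept satisfiability and atomic queries (Bonatti, Faella, Lutz, Sauro, & Wolter, 2015; Lutz & Manière, 2024), but those results do not cover joins.

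The two lines of work do not combine easily. Methods for queries copy individuals in order to remove cycles. With counting, however, the minimality of a model depends on the exact cardinalities of its concepts, which may be finite, countable, or uncountable.

This paper settles both decidability and complexity.

1. UCQs over simple roles are decidable in circumscribed $\mathcal{SROIQ}$, the logic of OWL 2 DL. The problem is in Ackermann, and its data complexity is primitive recursive (Theorem 5.3).
2. Both bounds are attained in DL-lite$_F$ with a single defeasible inclusion (Theorem 6.4). So, once a role may be functional, the restrictions of DL-lite do not lower either bound.
3. The cardinalities that concepts can have in the models of a knowledge base that falsify a UCQ are effectively definable by linear constraints (Theorem 5.2). This holds for arbitrary cardinals, and it applies to other nonmonotonic semantics too.

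Sections 2 and 3 introduce the logics and their circumscribed semantics. Section 4 proves the structure theorem, in terms of labelled graphs. Section 5 derives the upper bounds and Section 6 proves the lower bounds. Related work and a discussion follow in Sections 7 and 8.

## 2. Preliminaries

We use the standard syntax and semantics of $\mathcal{SROIQ}$ (Horrocks, Kutz, & Sattler, 2006). Letters $A,B$ denote concept names, $P$ role names, and $R$ possibly inverse roles. A *strong knowledge base* consists of a TBox, which includes the role axioms, and an ABox of assertions $A(a)$ and $P(a,b)$. Domains may have any cardinality, and unique names are not assumed. A role is *simple* if it is not universal and no role chain or transitivity axiom implies it.

DL-lite$_F$ admits the axioms $C\sqsubseteq D$, $C\sqsubseteq\neg D$ and $\mathsf{funct}(R)$, where $C$ and $D$ have the form $A$ or $\exists R$.

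A TBox is *normal* if its axioms have the following forms:

- (N1) inclusions between Boolean combinations of concept names, nominals and concepts $\exists P.\mathsf{Self}$;
- (N2) $A\sqsubseteq{\geq}n\,R.B$;
- (N3) $A\sqsubseteq{\leq}n\,R.B$;
- (N4) $R\sqsubseteq R'$ and $\mathsf{Disj}(R,R')$.

The usual structural transformation, followed by the automata-based elimination of role chains, gives the next fact (see Horrocks et al., 2006; Kazakov, 2008).

**Fact 2.1** *From a $\mathcal{SROIQ}$ TBox $\mathcal T$ one can compute, in elementary time, a normal TBox $\mathcal T'$ with the following properties for all ABoxes $\mathcal A$ that avoid the new predicates. Every model of $\mathcal T\cup\mathcal A$ can be expanded to a model of $\mathcal T'\cup\mathcal A$. Every model of $\mathcal T'\cup\mathcal A$ becomes a model of $\mathcal T\cup\mathcal A$ when its non-simple roles are suitably enlarged.*

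A *UCQ* is a finite disjunction of existentially closed conjunctions of atoms $A(u)$ and $P(u,v)$, whose terms are variables or individual names. It is *simple* if all its roles are simple. The empty disjunction is denoted by $\bot$.

Let $\mathsf{Ack}_0(n)=n+1$ and $\mathsf{Ack}_{k+1}(n)=\mathsf{Ack}_k^{(n)}(n)$, where the superscript denotes iteration. We use these functions only for $n\geq2$. They are monotone in $k$ and $n$, and $\mathsf{Ack}_k(\mathsf{Ack}_k(n))\leq\mathsf{Ack}_{k+1}(n)$. Each of them is primitive recursive, and each primitive recursive function is bounded by one of them. The class Ackermann consists of the problems decidable in time $\mathsf{Ack}_{p(n)}(p(n))$ for some primitive recursive $p$. Hardness for this class refers to primitive recursive reductions (Schmitz, 2016).

## 3. Defeasible Knowledge

We adopt the semantics of Bonatti et al. (2011). A *defeasible inclusion* (DI) is an expression $\delta=(C\sqsubseteq_nD)$. Its *exceptions* in $\mathcal I$ form the set $\mathsf{ab}_{\mathcal I}(\delta)=(C\sqcap\neg D)^{\mathcal I}$. A *defeasible knowledge base* (DKB) $\mathcal{KB}=\langle\mathcal K_S\cup\mathcal K_D,\prec\rangle$ consists of a strong knowledge base $\mathcal K_S$, a finite set $\mathcal K_D$ of DIs, and a strict partial order $\prec$ on $\mathcal K_D$.

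**Definition 3.1** Let $F$ be a set of *fixed* concept names. Write $\mathcal J<_F\mathcal I$ if:

1. $\mathcal I$ and $\mathcal J$ have the same domain and agree on the individual names and on $F$;
2. whenever $\mathsf{ab}_{\mathcal J}(\delta)\not\subseteq\mathsf{ab}_{\mathcal I}(\delta)$, some $\delta'\prec\delta$ satisfies $\mathsf{ab}_{\mathcal J}(\delta')\subsetneq\mathsf{ab}_{\mathcal I}(\delta')$;
3. $\mathsf{ab}_{\mathcal J}(\delta)\subsetneq\mathsf{ab}_{\mathcal I}(\delta)$ for some $\delta$.

A model $\mathcal I$ of $\mathcal K_S$ is a *model of* $\mathsf{Circ}_F(\mathcal{KB})$ if no model $\mathcal J$ of $\mathcal K_S$ satisfies $\mathcal J<_F\mathcal I$. We write $\mathsf{Circ}_{\mathsf{var}}$ when $F=\emptyset$.

*Query entailment* asks whether a UCQ $q$ holds in all models of $\mathsf{Circ}_F(\mathcal{KB})$. For *data complexity*, everything except the ABox is fixed.

**Example 3.2** A nurse and a doctor each hold a key, keys are not shared, and by default there are no keys beyond those required:

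$$\mathtt{Nurse}\sqsubseteq\exists\mathtt{holds},\quad \mathtt{Doctor}\sqsubseteq\exists\mathtt{holds},\quad \mathtt{Nurse}\sqsubseteq\neg\mathtt{Doctor},$$
$$\exists\mathtt{holds}^-\sqsubseteq\mathtt{Key},\quad \mathsf{funct}(\mathtt{holds}^-),\quad \mathtt{Key}\sqsubseteq_n\neg\mathtt{Key}.$$

Assert $\mathtt{Nurse}(\mathtt{ann})$, $\mathtt{Doctor}(\mathtt{bob})$, $\mathtt{Key}(\mathtt k_1)$ and $\mathtt{Key}(\mathtt k_2)$. Every model of $\mathsf{Circ}_{\mathsf{var}}$ has exactly two keys, so $\exists x\,\mathtt{holds}(x,\mathtt k_1)$ is entailed. The inference is lost if either the DI or functionality is dropped. □

**Example 3.3** Countable models do not suffice. Fix $A$ and $B$, and let the strong axioms say that $B$ is infinite and $P^-$ is functional. Consider the DI $\{o\}\sqsubseteq_n\forall U.(\neg A\sqcup\exists P.B)$, where $U$ is the universal role. It has no exception in any countable circumscribed model. It has one in every model with $|A|>|B|$. □

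Roles must be allowed to vary, since fixed roles cause undecidability already in $\mathcal{EL}$ (Bonatti et al., 2011, Theorem 5.4). The restriction to simple queries is necessary as well.

**Proposition 3.4** *UCQ entailment over finite models reduces to query entailment in $\mathsf{Circ}_{\mathsf{var}}$. Consequently, entailment of non-simple UCQs is undecidable in circumscribed $\mathcal{SHOIQ}$.*

**Proof.** Using fresh $B$, $P$ and $o$, add to the given knowledge base the axioms $B\sqsubseteq\exists P.B$, $\mathsf{funct}(P^-)$, $\{o\}\sqsubseteq\neg\exists P^-$, and the DI $\{o\}\sqsubseteq_nB$. The DI can be satisfied exactly on infinite domains. So $q\vee B(o)$ is entailed iff $q$ holds in all finite models. The latter problem is undecidable for $\mathcal{SHOIQ}$ (Rudolph, 2016). □

## 4. Finite Templates

A *signature* consists of a finite set of *labels* and a finite set of *symbols*. Each symbol is either a *pointer* or a *link*. The links carry an involution $f\mapsto\bar f$ without fixed points. Each label $\lambda$ has a set $\mathsf{out}(\lambda)$ of symbols, and the largest size of such a set is the *degree*.

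A *graph* has a set of labelled nodes, of any cardinality. A *port* is a pair $(x,f)$ such that $f\in\mathsf{out}(\lambda)$, where $\lambda$ is the label of $x$. Edges are triples $(x,f,y)$ such that $(x,f)$ is a port. If $f$ is a link, then $(y,\bar f,x)$ must be present too, and we regard the two triples as a single edge. Loops and pairs of parallel edges count as cycles.

A *network* is a graph with exactly one edge $(x,f,f(x))$ for each port $(x,f)$. Thus pointers are partial functions and links are partial bijections.

Homomorphisms preserve labels and edges. We write $Y\to Y'$ if one exists, and $Y\to_rY'$ if every subgraph of $Y$ with at most $r$ nodes has a homomorphism to $Y'$.

**Theorem 4.1** *There is a constant $k_0$ with the following property. Consider a signature of degree $d$ and a number $r\geq2$. Let $\kappa=2(d+1)^r$, and let $s_0$ bound $r$ and the numbers of labels and symbols. For every network $M$ there are a graph $S$ and a network $M'$ such that:*

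*(i) $S$ has at most $\mathsf{Ack}_{k_0+2\kappa}(s_0)$ nodes;*

*(ii) $M'\to S$ and $S\to_rM$;*

*(iii) each label occurs in $M'$ exactly as often as in $M$.*

We fix $M$ for the rest of the section. The plan is to select finitely many nodes, called *names*, such that every other pointer target can be replaced by a kind of node that is plentiful. Short cycles can then be removed everywhere outside a bounded part of $M$.

### 4.1 Views

For a word $w$ of symbols, let $xw$ be the node reached from $x$ by following $w$, if it exists. Given a set $N$ of nodes, the *view* $v_i^N(x)$ is the set of the following pairs, for all $w$ such that $|w|\leq i$ and $xw$ exists:

- $(w,\lambda)$, where $\lambda$ is the label of $xw$;
- $(w,xw)$, provided that $w$ ends with a pointer and $xw\in N$.

Put $v^N=v^N_r$, and write $V(x)$ for $v^N(x)$ when $N$ consists of all nodes. A view has at most $\kappa$ elements, whatever $N$ is. We compare views by inclusion. If $c$ is a view over $N$, then $c\subseteq V(x)$ iff $c\subseteq v^N(x)$.

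Let $c|_i$ be the restriction of $c$ to words of length at most $i$. Let $\partial_fc=\{(w,z)\mid(fw,z)\in c\}$, omitting any pair $(\varepsilon,z)$ in which $z$ is a node. Both operations are monotone, and

$$(\partial_fc)|_i=\partial_f(c|_{i+1}),\qquad \partial_fv^N_{i+1}(x)=v^N_i(f(x)).\tag{1}$$

Now let $N$ be finite, and let $m(c)$ be the number of nodes with view $c$. From here on, "view" means a value of $v^N$. A view $c$ is *finite* or *infinite* according to $m(c)$.

The *colour* of a link port $f$ at a node with view $c$ is $e=(c|_{r-1},f,\partial_fc)$. The *opposite* of $e=(u,f,u')$ is $\bar e=(u',\bar f,u)$. By (1), the two ends of a link edge of $M$ have opposite colours. So $e$ and $\bar e$ occur equally often, and we call them *finite* or *infinite* accordingly. All link ports of an infinite view have infinite colours.

A vector $y$ of natural numbers, indexed by the finite views, is *balanced* if for each finite colour $e$

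$$\sum_{c\text{ has a port of colour }e}y(c)\;=\sum_{c\text{ has a port of colour }\bar e}y(c).$$

The restriction $m_{\mathrm{fin}}$ of $m$ to the finite views is balanced. Let $H$ be the set of minimal nonzero balanced vectors. Every balanced vector is a sum of members of $H$.

For a homogeneous system with $\gamma$ variables and coefficients in $\{-1,0,1\}$, the entries of a minimal nonzero solution sum to at most $(1+\gamma)^\gamma$ (Pottier, 1991). Hence there is an elementary function $\beta$ such that, whenever $s\geq s_0$ and $|N|\leq s$, the number of views and the sum of all entries of all members of $H$ are both at most $\beta(s)$.

### 4.2 Choosing the Names

**Definition 4.2** A *split* consists of numbers $t\geq s\geq s_0$, a set $N$ with $|N|\leq s$, and a decomposition $m_{\mathrm{fin}}=\sum_{p\in H}n_p\,p$. It determines:

- the set $H_+=\{p\in H\mid n_p>t\}$;
- the set $\Pi$ of *plentiful* views, namely the infinite views and those in the support of some $p\in H_+$;
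- the set $X$ of nodes whose view is not plentiful.

The split has *gap* $g$ if $n_p>g(s,t)$ for all $p\in H_+$. It is *closed* if

$$N=\{x\mid\text{no }c\in\Pi\text{ satisfies }c\subseteq V(x)\}.\tag{2}$$

Each plentiful view has more than $t$ nodes, and $|X|\leq t\beta(s)$. The right-hand side of (2) is always contained in $X$. So $N\subseteq X$ in a closed split.

**Lemma 4.3** *Let $g$ be a monotone elementary function with $g(s,t)>t$. There is a constant $k_1$, depending only on $g$, such that $M$ has a closed split with gap $g$ and $t\leq\mathsf{Ack}_{k_1+2\kappa}(s_0)$.*

**Proof.** First, any $N$ and $s\geq\max(s_0,|N|)$ extend to a split with gap $g$. Fix a decomposition, and put $t^0=s$ and $t^{i+1}=g(s,t^i)$. Since $|H|\leq\beta(s)$, some interval $(t^i,t^{i+1}]$ with $i\leq\beta(s)$ contains no $n_p$. Take $t=t^i$. There is a monotone elementary function $E$ such that $E(s)$ exceeds $t$, $|X|$ and the number of views in this split.

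Start from $N_0=\emptyset$ and $s_0$. At stage $j$, extend $N_j$ and $s_j$ to a split as above, with sets $\Pi_j$ and $X_j$. Let $N_{j+1}$ be the right-hand side of (2) for $\Pi_j$, and let $s_{j+1}=E(s_j)$. Then $|N_{j+1}|\leq|X_j|\leq s_{j+1}$. Stop if $N_{j+1}=N_j$, in which case the split is closed.

*Claim 1. For $j\geq1$, we have $N_{j-1}\subseteq N_j$, and each $c\in\Pi_j$ contains a member of $\Pi_{j-1}$.*

Assume $N_{j-1}\subseteq N_j$, which is trivial for $j=1$. A view $c\in\Pi_j$ has more than $s_j\geq|X_{j-1}|$ nodes. One of them, say $x$, lies outside $X_{j-1}$. Then $v^{N_{j-1}}(x)$ belongs to $\Pi_{j-1}$ and is contained in $c$. This in turn gives $N_j\subseteq N_{j+1}$, so the claim follows by induction.

Let $\mathit{Min}_j$ be the set of inclusion-minimal members of $\Pi_j$. Let $a_j\in\mathbb N^\kappa$ list the numbers of members of $\mathit{Min}_j$ of sizes $1,\dots,\kappa$.

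*Claim 2. If the process does not stop at stage $j\geq1$, then $a_j$ is lexicographically smaller than $a_{j-1}$.*

The set $N_{j+1}$ is determined by $\mathit{Min}_j$, so $\mathit{Min}_j\neq\mathit{Min}_{j-1}$. Let $i$ be the least size at which these two sets differ. By Claim 1, a member $c$ of $\mathit{Min}_j$ of size $i$ contains some $c'\in\mathit{Min}_{j-1}$. If $c'\neq c$, then $|c'|<i$, so $c'\in\mathit{Min}_j$, contradicting the minimality of $c$. Thus the members of size $i$ of $\mathit{Min}_j$ form a proper subset of those of $\mathit{Min}_{j-1}$. This proves Claim 2.

It follows that the process stops, at some stage $J$. To bound $s_J$, put $E_0=E$ and $E_{i+1}(s)=E_i^{(E(s))}(s)$. We show by induction on $i$ that, if $j\leq j'<J$ and $a_j,\dots,a_{j'}$ agree on the first $\kappa-i$ coordinates, then $s_{j'+1}\leq E_i(s_j)$.

For $i=0$, Claim 2 gives $j=j'$. For $i+1$, coordinate $\kappa-i$ starts below $E(s_j)$ and never increases. So the segment divides into at most $E(s_j)$ segments to which the induction hypothesis applies.

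Hence $s_J\leq E_\kappa(s_0)$, and the last split has $t\leq E(s_J)$. If $E$ and $E_i$ are bounded by $\mathsf{Ack}_k$, then $E_{i+1}(s)\leq\mathsf{Ack}_{k+1}(E(s))\leq\mathsf{Ack}_{k+2}(s)$. The stated bound follows. □

### 4.3 Building the Template

Fix a closed split. Each node $y$ constructed below carries a view $c(y)$, which determines its label and the colours of its link ports. A *wired edge* is a link edge that joins two ports of opposite finite colours. A path or cycle is *short* if it has at most $r$ nodes.

We need a finite group $\Gamma$ with elements $\gamma_f=\gamma_{\bar f}^{-1}$, for all links $f$, in which no nonempty reduced word of length at most $r$ evaluates to $1$. Let $\Gamma$ be the symmetric group on the reduced words of length at most $r$. Let $\gamma_f$ extend the partial injection given by right multiplication with $f$. The order $L$ of $\Gamma$ is elementary in $s$.

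**The generic block $G$.** For $p\in H_+$, take $p(c)$ nodes with each view $c$. Since $p$ is balanced, all their ports of finite colour can be paired by wired edges. Let $G_p$ be the product of this graph with $\Gamma$: its nodes are the pairs $(y,\gamma)$, and each edge $(y,f,z)$ gives the edges $((y,\gamma),f,(z,\gamma\gamma_f))$.

A cycle in $G_p$ spells a nonempty reduced word that evaluates to $1$. So $G_p$ has no short cycle. Its vector of view counts is $Lp$.

Let $G$ be the disjoint union of all $G_p$ and of one isolated node for each infinite view. Every plentiful view occurs in $G$.

**The base block $B$.** Consider the balanced vector

$$b=\sum_{p\notin H_+}n_p\,p+\sum_{p\in H_+}(n_p\bmod L)\,p.$$

It agrees with $m$ outside $\Pi$. Let $B_0$ consist of the nodes of $X$, with their own views, and of $b(c)$ new nodes for each finite view $c\in\Pi$. Retain all link edges of $M$ between nodes of $X$. We call these edges *kept*, and do not count them as wired. By balance, the remaining ports of finite colour in $B_0$ can be paired by temporary wired edges.

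The colour of each temporary edge occurs on an edge of $G$. Indeed, each of its ports either belongs to a node with a plentiful view, or belongs to a node of $X$ whose partner in $M$ has a plentiful view. In both cases the plentiful view is finite, so it occurs in some $G_p$.

For each temporary edge $(y,f,z)$, take a fresh copy of $G$ and an edge $(y',f,z')$ of the same colour in it. Replace these two edges by $(y,f,z')$ and $(y',f,z)$. Finally, add one more *spare* copy of $G$. The result is $B$.

A wired path that enters one of these copies and leaves it again runs between $z'$ and $y'$ without using the deleted edge. It therefore has more than $r$ nodes. Consequently:

(∗) Neither $G$ nor $B$ has a short cycle of wired edges, and no short path of wired edges joins two distinct nodes of $X$.

**Exits.** A pointer port $(y,f)$ is *named* if $c(y)$ contains a pair $(f,h)$ with $h\in N$. The *exits* of $G$ and of $B$ are their other pointer ports and their unused link ports. All unused link ports have infinite colours. For each exit $(y,f)$ we choose an *entry node* $z$ in $G$ such that

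$$c(z)|_{r-1}\subseteq\partial_fc(y).\tag{3}$$

- Let $f$ be a pointer. Take $x\in M$ with view $c(y)$. Then $f(x)\notin N$, so by (2) some plentiful view is contained in $v^N(f(x))$. Let $z$ be a node of $G$ with that view. Then (3) follows from (1).
- Let $(y,f)$ be a link port of infinite colour $e$. Among the views with a port of colour $\bar e$, choose one for which $m$ is largest, and let $z$ be its isolated node. This view is infinite, and its cardinality equals the number of ports of colour $e$ in $M$. Hence

$$m(c(z))\geq m(c(y)).\tag{4}$$

Any link edge between ports of opposite colours satisfies (3) in both directions.

**The tree $T$.** An *index* is either the empty word, or an exit of $B$ followed by a sequence of exits of $G$. The graph $T$ has the block $B$ at the empty index and a copy of $G$ at every other index. It has two further kinds of edges:

- for each exit $i=(y,f)$ of the block at $w$, an *exit edge* with symbol $f$ from $y$ to the entry node of $i$ in the block at $wi$;
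- for each named port $(y,f)$, with $(f,h)\in c(y)$, a *named edge* $(y,f,h)$. Here $h\in N\subseteq X$ is a node of $B$.

The graph $T$ need not be a network.

**Lemma 4.4** $T\to_rM$.

**Proof.** Let $Y$ be a subgraph of $T$ with at most $r$ nodes. Set aside its kept and named edges. The blocks form a tree, with one exit edge between a block and each child. So by (∗), what remains of $Y$ is a forest, and each component contains at most one node of $X$.

Root each component in its highest block, at its node of $X$ if it has one. All pointer edges then lead away from the root. Thus every edge $(y,f,z)$ from a parent to a child satisfies (3).

Define $\varphi$ as follows. A root in $X$ is mapped to itself. Any other root is mapped to a node of $M$ with the same view. For an edge $(y,f,z)$ from parent to child, put $\varphi(z)=f(\varphi(y))$. By (1), (3) and induction, every node $y$ at depth $i$ satisfies

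$$c(y)|_{r-i}\subseteq v^N_{r-i}(\varphi(y)).$$

In particular $\varphi$ preserves labels, which also shows that $f(\varphi(y))$ is defined.

The forest edges are preserved by construction. Kept edges are preserved because $\varphi$ fixes $X$. For a named edge $(y,f,h)$, the depth of $y$ is at most $r-1$, so $(f,h)\in v^N(\varphi(y))$. Hence $f(\varphi(y))=h=\varphi(h)$. □

**The template $S$.** Pad indices on the left with a symbol $\#$, and let $\mathsf{tail}_i(w)$ denote the last $i$ letters of the padded word. Identify the blocks at $w$ and $w'$ when

$$|w|\equiv|w'|\pmod{r+1}\quad\text{and}\quad\mathsf{tail}_r(w)=\mathsf{tail}_r(w').$$

Let $S$ be the quotient of $T$. The block $B$ is identified with no other block. The identification is compatible with appending an exit, so each exit of a block of $S$ still has exactly one exit edge.

**Lemma 4.5** $S\to_rT$.

**Proof.** Let $Y$ be a subgraph of $S$ with at most $r$ nodes. Consider a maximal set $D$ of blocks that meet $Y$ and are connected by exit edges of $Y$. It has at most $r$ blocks, so it misses a residue modulo $r+1$. Cutting the cycle of residues there gives a height function $\mathsf{ht}:D\to\{0,\dots,r-1\}$. It increases by one along each exit edge of $Y$, and we may take it to be $0$ at some block $u_0$.

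For $u\in D$, write $\mathsf{tail}_{\mathsf{ht}(u)+1}(u)=\alpha(u)\,\omega(u)$, where $\alpha(u)$ is a single letter. If an edge of $Y$ for exit $i$ leads from $u$ to $u'$, then $\alpha(u')=\alpha(u)$ and $\omega(u')=\omega(u)\,i$.

Choose an index $w_0$ representing $u_0$. By induction along paths from $u_0$, the word $w_0\,\omega(u)$ is an index with the same last padded letter as $u$. In particular, it is empty exactly when $u=B$. Map the nodes of $u$ to the same positions in the block at $w_0\,\omega(u)$.

Do this for every $D$. The resulting map preserves views, edges inside blocks, and the exit edges of $Y$. It fixes $B$, so it preserves named edges too. □

We have $|B_0|\leq(t+L)\beta(s)$ and $|G|\leq(L+1)\beta(s)$. So the size of $B$, the number of exits, and the size of $S$ are bounded by elementary functions of $s$ and $t$. Fix a monotone elementary function $g(s,t)>t$ such that

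$$g(s,t)\geq L\,(|S|+1)\tag{5}$$

for every closed split with parameters $s$ and $t$.

### 4.4 Restoring the Cardinalities

**Proof of Theorem 4.1.** Apply Lemma 4.3 with this function $g$, and build $S$. Then (i) holds for a suitable $k_0$, and $S\to_rM$ by Lemmas 4.4 and 4.5. We construct $M'$ together with a view-preserving homomorphism $\pi:M'\to S$.

Start from the nodes of $S$, with their kept and wired edges, and let $\pi$ be the identity on them. Let $\ell$ be the number of copies of $G$ in $S$, including those inside $B$. Add the following:

- for each $p\in H_+$, a further $\lfloor n_p/L\rfloor-\ell$ copies of $G_p$. This number is nonnegative by (5) and the gap;
- for each infinite view $c$, a further $m(c)$ copies of its isolated node.

Let $\pi$ send these copies to the corresponding nodes in the spare copy of $G$.

Next, fill the unused link ports in $\omega$ rounds. If $(y,f)$ is unused, then $(\pi(y),f)$ is an exit. Create a new node $z$ and an edge $(y,f,z)$, and let $\pi(z)$ be the end of the exit edge of $(\pi(y),f)$. The other link ports of $z$ are again exits, and are filled in the next round.

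Finally, direct each pointer port $(y,f)$ to the unique target of $(\pi(y),f)$ in $S$, regarded as a node of $M'$. The result is a network, and $\pi$ is a homomorphism.

It remains to count. The rounds create only infinite views. So the counts of the finite views are

$$b+\sum_{p\in H_+}\lfloor n_p/L\rfloor\,L\,p=m_{\mathrm{fin}}.$$

An infinite view $c$ occurs at least $m(c)$ times. For the reverse inequality, note that each node generates countably many nodes in the rounds. So the finite part contributes at most $\aleph_0$ nodes. By (4), the $m(c')$ copies of an infinite view $c'$ contribute to $c$ only if $m(c')\leq m(c)$. Hence $c$ occurs exactly $m(c)$ times. Views determine labels, so (iii) follows. □

## 5. Complexity of Circumscribed $\mathcal{SROIQ}$

Let $\Sigma$ be a finite set of concept names and individual names, containing at least one individual name. The *type* of an element is the set of names in $\Sigma$ that hold at it or denote it. Let $\mathsf{card}(\mathcal I)$ be the vector that gives the number of elements of each type. For a strong knowledge base $\mathcal K$, put

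$$\mathsf{Spec}(\mathcal K,q)=\{\mathsf{card}(\mathcal I)\mid\mathcal I\models\mathcal K,\ \mathcal I\not\models q\}.$$

We describe this set by translating models into networks.

### 5.1 From Models to Networks

Suppose that the TBox of $\mathcal K$ is normal, and let $d$ be the sum of the numbers occurring in it. Let $r\geq2$ bound the number of terms in each disjunct of $q$. Neither $d$ nor $r$ depends on the ABox.

A *core* is an interpretation $O$ that satisfies the ABox and (N4), and in which every element is denoted by an individual name of $\mathcal K$, $q$ or $\Sigma$. Up to isomorphism there are elementarily many cores. Fix one.

A *sort* is either an element of $O$, or an anonymous sort. The latter consists of a set of concept names and a set of role names that form loops. In both cases a sort determines the truth of the concepts in (N1). Let $\sigma,\sigma'$ range over pairs of sorts that are not both in $O$, let $\rho$ range over sets of roles, and let $1\leq i,i'\leq d$. The symbols are:

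- pointers $(i,\sigma,\rho,\sigma')$;
- links $(i,i',\epsilon,\sigma,\rho,\sigma')$ with $\epsilon\in\{0,1\}$, whose reverse is $(i',i,1-\epsilon,\sigma',\rho^-,\sigma)$.

Such a symbol describes a neighbour of sort $\sigma'$, reached through exactly the roles in $\rho$.

A label consists of a sort $\sigma$ and a set $\mathsf{out}$ of at most $d$ symbols whose first sort is $\sigma$. The *listed neighbours* of the label are those described by $\mathsf{out}$, the node itself with its loops, and, if $\sigma\in O$, the other elements of $O$. We admit only the labels that satisfy these conditions:

- (L1) The sort satisfies (N1). Its loops, and the sets $\rho$ and $\rho^-$ of its symbols, satisfy (N4).
- (L2) Each axiom (N2) or (N3) whose left-hand side holds in $\sigma$ is satisfied by the listed neighbours.
- (L3) For no pointer $(i,\sigma,\rho,\sigma')$ in $\mathsf{out}$ is there an axiom $A\sqsubseteq{\leq}n\,R.B$ such that $A$ holds in $\sigma'$, $B$ holds in $\sigma$, and $R^-\in\rho$.

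This signature has elementary size and degree at most $d$.

A graph $Y$ determines a relational structure $\mathcal I(Y)$ on its nodes. Concept names and loops are read from the sorts. An edge contributes the roles in its set $\rho$. Nodes whose sorts lie in $O$ are related as those sorts are in $O$. In a match of $q$, an individual name $a$ must be mapped to a node of sort $a^O$.

Call $Y$ *good* if:

- it has no loop edges and no parallel edges;
- each edge ends in a node of the sort $\sigma'$ specified by its symbol;
- $q$ has no match in $\mathcal I(Y)$.

A violation of goodness involves at most $r$ nodes and is preserved by homomorphisms. Hence

$$\text{if }Y\to_rY'\text{ and }Y'\text{ is good, then }Y\text{ is good.}\tag{6}$$

**Lemma 5.1** *A vector belongs to $\mathsf{Spec}(\mathcal K,q)$ iff, for some core $O$, it equals $\mathsf{card}(\mathcal I(M))$ for a good network $M$ with exactly one node of each sort in $O$.*

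**Proof.** [*if*] Interpret each individual name $a$ by the node of sort $a^O$. Then $\mathcal I(M)$ satisfies the ABox and falsifies $q$. By goodness, the listed neighbours of a node correspond to distinct elements, which have the stated sorts and are reached through exactly the stated roles. The only other neighbours are sources of incoming pointers. By (L3), these are not counted by any axiom (N3) that applies at the node. So (L1) and (L2) give $\mathcal I(M)\models\mathcal K$.

[*only if*] Let $\mathcal I\models\mathcal K$ and $\mathcal I\not\models q$. Let $O$ be the restriction of $\mathcal I$ to the named elements. For each element $x$, collect $n$ witnesses for each axiom (N2) that applies at $x$, and all $R$-successors in $B$ for each axiom (N3) that applies at $x$. Remove $x$ itself and, if $x\in O$, all elements of $O$. Enumerate the resulting set $W(x)$, which has at most $d$ elements.

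Let $y$ be the $i$-th member of $W(x)$, and let $\rho$ be the set of roles that contain $(x,y)$. If $x\notin W(y)$, add the corresponding pointer from $x$ to $y$. If $x$ is the $i'$-th member of $W(y)$, add the corresponding link, choosing $\epsilon$ by a fixed linear order on the domain.

The resulting labels satisfy (L1) and (L2). They satisfy (L3) because an element counted at $y$ would belong to $W(y)$. We obtain a network $M$ such that $\mathcal I(M)$ is $\mathcal I$ with some role edges removed. This network is good. □

### 5.2 Spectra and Entailment

A *linear formula* is an existentially quantified Boolean combination of equations between sums of variables and the constants $0$ and $1$. Its variables range over cardinals.

**Theorem 5.2** *Given a strong $\mathcal{SROIQ}$ knowledge base $\mathcal K$, a simple UCQ $q$, and $\Sigma$, one can compute a linear formula $\Phi_{\mathcal K,q}(\bar x)$ that defines $\mathsf{Spec}(\mathcal K,q)$. When the formula holds, it has witnesses bounded by the sum of $\bar x$. On inputs of size $n$ the computation takes time $\mathsf{Ack}_k(n)$, where $k$ is elementary in the sizes of the TBox and $q$ alone.*

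**Proof.** By Fact 2.1 and the simplicity of $q$, we may assume that the TBox is normal. Fix a core. By Theorem 4.1 and (6), every good network has the same label counts as a network that maps to a good graph $S$ within the bound (i). Conversely, every network that maps to a good graph is good.

For a finite graph $S$, use a variable $y_u$ for each node $u$, and a variable $z_{u,f,v}$ for each link triple $(u,f,v)$. Impose the following constraints, in which $v$ ranges over the $f$-successors of $u$ in $S$:

- $z_{u,f,v}=z_{v,\bar f,u}$;
- $y_u=\sum_vz_{u,f,v}$, for each link port $(u,f)$;
- $y_u=0\vee\bigvee_vy_v\neq0$, for each pointer port $(u,f)$.

A network with a homomorphism to $S$ yields a solution, by counting preimages. Conversely, given a solution, take $y_u$ copies of each $u$. For each link port $(u,f)$, divide these copies into parts of sizes $z_{u,f,v}$, and join opposite parts by bijections. Direct each pointer to a copy of a suitable $v$. This gives a network that maps to $S$.

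Add equations saying that each sort in $O$ occurs once, and that each $x_\tau$ is the sum of the $y_u$ of type $\tau$. Take the disjunction over all cores and all good graphs $S$ within the bound. By Lemma 5.1, this defines the spectrum.

Each witness counts a subset of the domain, or is unused and can be set to $0$. The running time is elementary in $n$ and the bound (i). In that bound, $s_0$ is elementary in $n$, and $\kappa$ depends only on $d$ and $r$. □

**Theorem 5.3** *Entailment of simple UCQs in $\mathsf{Circ}_F(\mathcal{SROIQ})$ is decidable and belongs to Ackermann. Its data complexity is primitive recursive. The same holds over finite models.*

**Proof.** For each DI $\delta=(C\sqsubseteq_nD)$, add to $\mathcal K_S$ a definition $\mathit{Ab}_\delta\equiv C\sqcap\neg D$, where $\mathit{Ab}_\delta$ is fresh and not fixed. Call the result $\mathcal K$. Let $\Sigma$ contain the concept names and individual names of $\mathcal K$ and $q$.

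We first express non-minimality. Use a variable $y_{\tau,\tau'}$ for the number of elements that have type $\tau$ in a model $\mathcal I$ and type $\tau'$ in a competitor $\mathcal J$. Let $\mathit{Better}(\bar x)$ say that there are such numbers with the following properties:

- $x_\tau=\sum_{\tau'}y_{\tau,\tau'}$ for all $\tau$;
- the vector $(\sum_\tau y_{\tau,\tau'})_{\tau'}$ satisfies $\Phi_{\mathcal K,\bot}$;
- $y_{\tau,\tau'}=0$ unless $\tau$ and $\tau'$ agree on the individual names and on $F$;
- conditions 2 and 3 of Definition 3.1 hold.

The last item is a Boolean combination of equations. For instance, $\mathsf{ab}_{\mathcal J}(\delta)\subseteq\mathsf{ab}_{\mathcal I}(\delta)$ says that $y_{\tau,\tau'}=0$ whenever $\mathit{Ab}_\delta\in\tau'\setminus\tau$. So $\mathit{Better}$ is a linear formula, with witnesses bounded by the sum of $\bar x$.

A model $\mathcal J<_F\mathcal I$ of $\mathcal K$ provides witnesses for $\mathit{Better}(\mathsf{card}(\mathcal I))$. Conversely, given witnesses, divide the elements of type $\tau$ in $\mathcal I$ into parts of sizes $y_{\tau,\tau'}$. Transport a model of $\mathcal K$ with the prescribed type counts onto this domain, and interpret the concept and individual names outside $\Sigma$ as in $\mathcal I$. This gives a model $\mathcal J<_F\mathcal I$. Therefore $q$ is not entailed iff

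$$\exists\bar x\,\big(\Phi_{\mathcal K,q}(\bar x)\wedge\neg\mathit{Better}(\bar x)\big).\tag{7}$$

Let $h$ be the number of variables in $\Phi_{\mathcal K,q}$, and let $C_h=\mathbb N\cup\{\aleph_0,\dots,\aleph_h\}$. We claim that (7) holds over all cardinals iff it holds in $C_h$.

Suppose it holds in $C_h$. This set is closed under sums and downward closed, and the witnesses for $\mathit{Better}$ can be bounded by the sum of $\bar x$. So (7) holds over all cardinals.

Conversely, take values witnessing (7), including witnesses for $\Phi_{\mathcal K,q}$. Choose infinite cardinals $\mu_0<\dots<\mu_h$ that include all infinite values used. The map that fixes $\mathbb N$ and sends $\aleph_i$ to $\mu_i$ is injective and preserves addition. The preimages of the chosen values thus satisfy $\Phi_{\mathcal K,q}$ in $C_h$. They falsify $\mathit{Better}$ in $C_h$, because any witnesses would be carried to witnesses for the original values.

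Finally, $(C_h,+)$ is interpretable in Presburger arithmetic, by coding $n$ as $(0,n)$ and $\aleph_i$ as $(i+1,0)$. Presburger arithmetic is decidable in elementary time (Oppen, 1978). The bounds now follow from Theorem 5.2. For finite models, evaluate (7) in $\mathbb N$. □

**Remark 5.4** Small changes to (7) cover other semantics. Adding $x_\tau\neq x_\tau+1$ requires a type to be finite, which gives partially finite entailment. Comparing numbers of exceptions in $\mathit{Better}$ gives cardinality-based circumscription. A negated simple UCQ $\neg q_0$ may also be included in the strong knowledge base, by using $\Phi_{\mathcal K,q\vee q_0}$ and $\Phi_{\mathcal K,q_0}$.

## 6. Complexity of Circumscribed DL-lite$_F$

We now show that the bounds of Theorem 5.3 are tight. A countermodel will contain a chain of *points*, each with $k$ counters that refer to earlier points. The counters decrease lexicographically, so the chain is finite, but it can have length $\mathsf{Ack}_k(n+1)$. A triangular array of *cells* stores both the order of the points and a computation.

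Fix $k\geq2$ and a deterministic one-tape Turing machine. Square $0$ holds a marker $\triangleright$ and is never visited, and the head starts on square $1$. A halted machine repeats its configuration. Let $\Theta$ be the set of square contents, that is, tape symbols possibly paired with a state, and let $\square\in\Theta$ be the blank. Let $\theta:\Theta^3\to\Theta$ give the next content of a square from its own content and those of its two neighbours.

The TBox contains

$$\mathit{Named}\sqsubseteq\mathit{Point},\qquad\mathit{Named}\sqsubseteq\neg\mathit{Anon},\qquad\mathit{Point}\sqsubseteq_n\mathit{Anon},\tag{8}$$
$$\mathit{Anon}\sqsubseteq\exists\mathit{succ}^-,\qquad\exists\mathit{succ}\sqsubseteq\mathit{Point},\qquad\mathsf{funct}(\mathit{succ}).\tag{9}$$

It also contains $A\sqsubseteq\exists P$ and $\exists P^-\sqsubseteq B$ for each row below.

| $P$ | $A$ | $B$ |
|---|---|---|
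| $c_1,\dots,c_k$ | *Anon* | *Point* |
| *diag* | *Point* | *Cell* |
| *pos*, *time*, *sym* | *Cell* | *Point* |
| *next* | *Cell* | *Cell* |
| *acc* | *First* | *Cell* |

Given an input $w$ and a number $n\geq\max(|w|+3,|\Theta|)$, the ABox has individuals $a_0,\dots,a_n$ and the following assertions:

- $\mathit{Named}(a_m)$ for all $m$, $\mathit{First}(a_0)$, and $\mathit{Last}(a_n)$;
- $\mathit{succ}(a_m,a_{m+1})$ for $m<n$, and $\mathit{lt}(a_m,a_{m'})$ for $m<m'$;
- $\mathit{In}_\gamma(a_m)$, where $\gamma$ is the initial content of square $m$;
- exactly one assertion $\mathit{Sym}_\gamma(a_m)$ for each $m$, in such a way that every $\gamma\in\Theta$ is used.

Call this DKB $\mathcal{KB}$.

**Lemma 6.1** *A classical model $\mathcal I$ of $\mathcal{KB}$ is a model of $\mathsf{Circ}_{\mathsf{var}}(\mathcal{KB})$ iff $(\mathit{Point}\sqcap\neg\mathit{Anon})^{\mathcal I}=\{a_0^{\mathcal I},\dots,a_n^{\mathcal I}\}$.*

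**Proof.** By (8), these elements are exceptions in every classical model. It suffices to find a classical model with the same domain and individuals and no other exceptions. Interpret the predicates of the ABox exactly as asserted. Then *succ* is functional, being contained in $\mathit{succ}^{\mathcal I}$. Put $\mathit{Point}=\mathit{Named}$, $\mathit{Anon}=\emptyset$ and $\mathit{Cell}=\{a_0^{\mathcal I}\}$, and use $a_0^{\mathcal I}$ as the witness for each role in the table. □

In the query we write $P(x)$ for an existentially quantified $P$-successor of $x$. Equations are expressed by identifying variables. We use the following abbreviations:

$$\begin{aligned}
u\lhd v&:=\exists p\,\big(\mathit{pos}(p)=u\wedge\mathit{succ}(\mathit{time}(p))=v\big)\\
\mathit{Eq}_i(y,z)&:=\textstyle\bigwedge_{1\leq h\leq i}c_h(y)=c_h(z)\\
\mathit{Lt}_i(y,z)&:=\textstyle\bigvee_{1\leq h\leq i}\big(\mathit{Eq}_{h-1}(y,z)\wedge c_h(y)\lhd c_h(z)\big)\\
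\mathit{Le}_i(y,z)&:=\mathit{Eq}_i(y,z)\vee\mathit{Lt}_i(y,z)\\
\mathit{Bef}(u,v)&:=\mathit{lt}(u,v)\vee\big(\mathit{Named}(u)\wedge\mathit{Anon}(v)\big)\vee\mathit{Lt}_k(v,u)\\
\mathit{Ne}(u,v)&:=\mathit{Bef}(u,v)\vee\mathit{Bef}(v,u)\\
\mathit{Has}_\gamma(p)&:=\mathit{Sym}_\gamma(\mathit{sym}(p)),\qquad\mathit{Not}_\gamma(p):=\textstyle\bigvee_{\gamma'\neq\gamma}\mathit{Has}_{\gamma'}(p).
\end{aligned}$$

The query $q$ is the disjunction of the existential closures of the patterns below, for all $\gamma,\gamma_1,\gamma_2,\gamma_3\in\Theta$. The first five govern the chain and the array.

- (Q1) $\mathit{lt}(u,u)$.
- (Q2) $\mathit{Anon}(y)\wedge\mathit{Anon}(z)\wedge y=c_{i+1}(z)\wedge\mathit{Le}_i(y,z)$, for $0\leq i<k$.
- (Q3) $\mathit{Anon}(y)\wedge\mathit{Anon}(z)\wedge\mathit{succ}(y)=z\wedge\mathit{Le}_k(y,z)$.
- (Q4) $\mathit{Ne}(u,\mathit{pos}(\mathit{diag}(u)))\vee\mathit{Ne}(u,\mathit{time}(\mathit{diag}(u)))$.
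- (Q5) $\mathit{Ne}(\mathit{pos}(p),\mathit{pos}(\mathit{next}(p)))\vee\mathit{Ne}(\mathit{succ}(\mathit{time}(p)),\mathit{time}(\mathit{next}(p)))$.

The others detect errors in the computation.

- (Q6) $\mathit{time}(p)\lhd\mathit{pos}(p)\ \vee\ \mathit{Anon}(\mathit{sym}(p))$.
- (Q7) $\mathit{Last}(\mathit{time}(p))\wedge\mathit{In}_\gamma(\mathit{pos}(p))\wedge\mathit{Not}_\gamma(p)$.
- (Q8) $\mathit{First}(\mathit{pos}(p))\wedge\mathit{Not}_\triangleright(p)$.
- (Q9) $\mathit{Anon}(\mathit{time}(p))\wedge\big(\mathit{pos}(p)=\mathit{time}(p)\vee\mathit{succ}(\mathit{pos}(p))=\mathit{time}(p)\big)\wedge\mathit{Not}_\square(p)$.
- (Q10) $\mathit{Anon}(\mathit{time}(p))\wedge\bigwedge_{i=1}^3\big(\mathit{succ}(\mathit{time}(p_i))=\mathit{time}(p)\wedge\mathit{Has}_{\gamma_i}(p_i)\big)\wedge\mathit{succ}(\mathit{pos}(p_1))=\mathit{pos}(p_2)=\mathit{pos}(p)\wedge\mathit{succ}(\mathit{pos}(p_2))=\mathit{pos}(p_3)\wedge\mathit{Not}_{\theta(\gamma_1,\gamma_2,\gamma_3)}(p)$.
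- (Q11) $p=\mathit{acc}(u)\wedge\big(\mathit{Named}(\mathit{time}(p))\vee\bigvee_{\gamma\text{ without an accepting state}}\mathit{Has}_\gamma(p)\big)$.

Distributing the disjunctions gives a UCQ of size polynomial in $k$ and $|\Theta|$. The TBox and $q$ do not depend on $w$ or $n$.

Position $m$ at time $j\geq n$ will represent square $m$ after $j-n$ steps. By the choice of $n$, squares $j-1$ and $j$ are blank at time $j$.

**Lemma 6.2** *If some model of $\mathsf{Circ}_{\mathsf{var}}(\mathcal{KB})$ falsifies $q$, then the machine accepts $w$.*

**Proof.** Let $\mathcal I$ be such a model. For each role in the table, choose a witness function from $A^{\mathcal I}$ to $B^{\mathcal I}$. No pattern holds for these functions. Put $x_m=a_m^{\mathcal I}$ for $m\leq n$. These points are distinct by (Q1). By Lemma 6.1, all other points belong to *Anon*.

Call a point $x$ *separated* if $\mathit{Ne}(x,y)$ holds for every point $y\neq x$. The points $x_0,\dots,x_n$ are separated. Suppose that, for some $j\geq n$, we have distinct separated points $x_0,\dots,x_j$ that form a *succ*-chain.

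By (Q4) and separation, the cell $\mathit{diag}(x_m)$ has position and time $x_m$. By (Q5), separation and induction, there is a cell with position $x_m$ and time $x_{m'}$ for all $m\leq m'\leq j$. Hence

$$x_m\lhd x_{m'}\quad\text{whenever }m<m'\leq j.\tag{10}$$

Let $Z$ be the set of the remaining points, and suppose that it is nonempty. We define nonempty sets $Z=Z_0\supseteq\dots\supseteq Z_k$ such that:

- the members of $Z_i$ agree on $c_1,\dots,c_i$, with values among $x_0,\dots,x_j$;
- $\mathit{Lt}_i(y,z)$ holds for all $y\in Z\setminus Z_i$ and $z\in Z_i$.

These conditions imply $\mathit{Le}_i(y,z)$ for all $y\in Z$ and $z\in Z_i$. So by (Q2), $c_{i+1}(z)\notin Z$ for $z\in Z_i$. Thus $c_{i+1}(z)=x_m$ for some $m\leq j$. Let $Z_{i+1}$ consist of the $z\in Z_i$ for which $m$ is largest. By (10), the conditions are maintained.

Take $z\in Z_k$. By (9), it has a *succ*-predecessor that is a point. This predecessor is not in $Z$, by (Q3). It is not $x_m$ with $m<j$, by functionality. So it is $x_j$. By functionality again, $Z_k$ has a single element, which we call $x_{j+1}$.

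The point $x_{j+1}$ is separated. Indeed, $\mathit{Lt}_k(y,x_{j+1})$ holds for all other $y\in Z$, and $\mathit{Ne}(x_m,x_{j+1})$ holds for $m\leq j$ because $x_m$ is separated. So the chain has been extended.

Let $\nu(j+1)\in\mathbb N^k$ list the indices of the counters of $x_{j+1}$. If $x_{j+2}$ exists, it lies in $Z_i\setminus Z_{i+1}$ for some $i$. Then $\nu(j+2)$ is lexicographically smaller than $\nu(j+1)$. The construction therefore ends, and the points are exactly $x_0,\dots,x_\ell$ for some $\ell$.

By (Q6) and (10), each cell $p$ has a position $x_m$ and a time $x_j$ with $m\leq j$. Moreover, $\mathit{sym}(p)$ is named. Call the symbol asserted for it the *content* of $p$.

By induction on $j\geq n$, every cell with position $x_m$ and time $x_j$ has the content of square $m$ after $j-n$ steps. For $j=n$ this follows from (Q7). For $j>n$, use (Q8) if $m=0$, and (Q9) if $m\geq j-1$. Otherwise use (Q10) with three cells at time $x_{j-1}$, which exist as shown above.

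By (Q11), the cell $\mathit{acc}(x_0)$ has a time later than $x_n$, and its content has an accepting state. □

**Lemma 6.3** *If the machine accepts $w$ within $\mathsf{Ack}_{k-1}(n+1)$ steps, then a finite model of $\mathsf{Circ}_{\mathsf{var}}(\mathcal{KB})$ falsifies $q$.*

**Proof.** Put $\nu(n+1)=(n,\dots,n)\in\mathbb N^k$. Obtain $\nu(j+1)$ from $\nu(j)$ by decrementing the last nonzero coordinate and setting all later coordinates to $j$. Stop at the zero vector $\nu(\ell)$.

An *$i$-run* is a maximal interval on which the first $i$ coordinates are constant. If an $i$-run starts at $t$, then all later coordinates start at $t-1$. So for $i<k$ it consists of $t$ consecutive $(i+1)$-runs. By downward induction on $i$, it ends at $\mathsf{Ack}_{k-i}(t)-1$. Hence $\ell=\mathsf{Ack}_k(n+1)-1$. Since $\mathsf{Ack}_k(n+1)\geq2\,\mathsf{Ack}_{k-1}(n+1)$, we get $\ell-n\geq\mathsf{Ack}_{k-1}(n+1)$.

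Take the points $0,\dots,\ell$, with *succ* the successor relation and $a_m=m$. Interpret the other predicates of the ABox exactly as asserted. The points $j>n$ form *Anon*, and $c_i(j)=\nu(j)_i$. The cells are the pairs $(m,j)$ with $m\leq j\leq\ell$, having position $m$ and time $j$. Put $\mathit{diag}(j)=(j,j)$ and $\mathit{next}(m,j)=(m,\min(j+1,\ell))$.

Let $\mathit{sym}(m,j)$ be a named point whose symbol is the content of square $m$ after $\max(j-n,0)$ steps. Let $\mathit{acc}(0)$ be the cell at time $\ell$ that holds the accepting state. By Lemma 6.1, this is a model of $\mathsf{Circ}_{\mathsf{var}}(\mathcal{KB})$.

In this model $\lhd$ is the order $<$, and $\mathit{Lt}_i$ compares the first $i$ counters lexicographically. Since $\nu$ decreases strictly, (Q3) fails and *Ne* is irreflexive. So (Q1), (Q4) and (Q5) fail too.

For (Q2), let $z$ belong to an $i$-run that starts at $t$. Then $y=c_{i+1}(z)\leq t-1$. Either $y$ is named, or it belongs to an earlier $i$-run, in which case $\mathit{Le}_i(y,z)$ is false.

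Patterns (Q6)–(Q11) fail because the cells display the accepting computation. □

**Theorem 6.4** *Consider $\mathsf{Circ}_{\mathsf{var}}(\text{DL-lite}_F)$ with one DI and one functional role.*

*(i) For every primitive recursive set, there are a fixed TBox and a fixed UCQ such that the set reduces in polynomial time to query entailment.*

*(ii) In combined complexity, UCQ entailment is Ackermann-hard.*

*Both claims also hold over finite models and under the unique name assumption.*

**Proof.** Take a machine that decides the complement of the given set. For (i), choose $k$ so that it halts within $\mathsf{Ack}_{k-1}(|w|+4)$ steps. By Lemmas 6.2 and 6.3, $w$ belongs to the set iff $q$ is entailed. Only the ABox depends on $w$.

For (ii), the machine halts within $\mathsf{Ack}_{p(|w|)}(p(|w|))$ steps for some primitive recursive $p\geq2$. Take $k=p(|w|)+1$ and $n\geq p(|w|)$.

The model of Lemma 6.3 is finite and has unique names, which gives the last sentence. □

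**Corollary 6.5** *For every DL between DL-lite$_F$ and $\mathcal{SROIQ}$, entailment of simple UCQs is Ackermann-complete, both in $\mathsf{Circ}_F$ and in $\mathsf{Circ}_{\mathsf{var}}$.*

## 7. Related Work

Circumscribed DLs were studied systematically by Bonatti, Lutz, and Wolter (2009), and their low-complexity fragments by Bonatti et al. (2011). The idea of expressing minimality by constraints on the cardinalities of types is due to Bonatti et al. (2015). Lutz and Manière (2024) applied it to two-variable logic with counting, whose spectra are semilinear (Kopczyński & Tan, 2015; Benedikt, Kostylev, & Tan, 2020). Formula (7) follows this approach. The new ingredient is Theorem 5.2, which provides such constraints in the presence of a forbidden UCQ.

The closest results on queries are those of Lutz et al. (2023) and Lutz and Manière (2024), summarized in Table 1. Their lower bounds also use minimization to close a predicate, and then force equalities by forbidding recorded inequalities. In Section 6, functionality allows this step to be repeated on newly created points.

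In the classical setting, Rudolph and Glimm (2010) proved that simple UCQs are decidable with nominals, inverse roles and counting. Their proof bounds the "new nominals" of a countermodel, which play a role similar to our names. It does not preserve cardinalities, so it does not preserve minimality. Pratt-Hartmann (2009) treated finite and unrestricted entailment for guarded two-variable logic with counting, without nominals, using linear equations and the removal of short cycles. Gogacz, Murlak, Przybyłko, Rogova, and Skrzypczak (2026) introduced partially finite entailment, solved it for $\mathcal S$, and proposed $\mathcal{ALCIF}$ for further study. Remark 5.4 covers that logic.

Several tools in Section 4 are established ones. Products with finite groups are a standard way of removing short cycles. Folding a tree by a bounded history comes from work on finite controllability (Rosati, 2006; Bárány, Gottlob, & Otto, 2014; Gogacz, Ibáñez-García, & Murlak, 2018). Templates that avoid small patterns resemble the restricted dualities of Nešetřil and Ossona de Mendez (2008). The alternation of linear algebra and lexicographic descent in Lemma 4.3 resembles the decomposition method for vector addition systems (see Leroux & Schmitz, 2019).

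## 8. Discussion and Future Work

Table 1 places the results among those previously known.

**Table 1:** UCQ entailment under circumscription, with all roles varying.

| Logic | Combined complexity | Data complexity | Source |
|---|---|---|---|
| DL-lite$_{\mathrm{core}}$ | coNExpTime-complete | coNP-complete | Lutz et al. (2023) |
| $\mathcal{EL}$ to $\mathcal{ALCHIO}$ | 2ExpTime-complete | $\Pi_2^p$-complete | Lutz et al. (2023) |
| Guarded fragment | Tower-complete | elementary; hard for each $k$-ExpTime | Lutz and Manière (2024) |
| DL-lite$_F$ to $\mathcal{SROIQ}$, simple queries | Ackermann-complete | primitive recursive; hard for each primitive recursive set | Theorems 5.3 and 6.4 |

Defeasible inclusions can thus be added to the whole of OWL 2 DL while keeping simple queries decidable. Neither of the two restrictions can be dropped: fixed roles and non-simple queries each lead to undecidability.

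At the other end of the scale, classical DL-lite$_F$ queries can be rewritten into first-order queries under unique names (Calvanese, De Giacomo, Lembo, Lenzerini, & Rosati, 2007). A single default makes their data complexity exceed every fixed primitive recursive bound. Priorities and fixed concept names play no part in this. Without functionality, the data complexity stays in coNP.

Two questions remain. Our lower bounds use unions of conjunctive queries, and we do not know whether single conjunctive queries over DL-lite$_F$ are equally hard. It would also be useful to find syntactic conditions on functional roles that bound the number of stages in Lemma 4.3, since any fixed bound would give an elementary decision procedure.

## References

Bárány, V., Gottlob, G., & Otto, M. (2014). Querying the guarded fragment. *Logical Methods in Computer Science, 10*(2).

Benedikt, M., Kostylev, E. V., & Tan, T. (2020). Two variable logic with ultimately periodic counting. In *Proc. ICALP*.

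Bonatti, P. A., Faella, M., Lutz, C., Sauro, L., & Wolter, F. (2015). Decidability of circumscribed description logics revisited. In *LNCS 9060*, 112–124.

Bonatti, P. A., Faella, M., & Sauro, L. (2011). Defeasible inclusions in low-complexity DLs. *JAIR, 42*, 719–764.

Bonatti, P. A., Lutz, C., & Wolter, F. (2009). The complexity of circumscription in description logic. *JAIR, 35*, 717–773.

Calvanese, D., De Giacomo, G., Lembo, D., Lenzerini, M., & Rosati, R. (2007). Tractable reasoning and efficient query answering in description logics: The DL-Lite family. *Journal of Automated Reasoning, 39*(3).

Gogacz, T., Ibáñez-García, Y., & Murlak, F. (2018). Finite query answering in expressive description logics with transitive roles. In *Proc. KR*.

Gogacz, T., Murlak, F., Przybyłko, M., Rogova, A., & Skrzypczak, M. (2026). Partially finite model reasoning in description logics. arXiv:2604.25549.

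Horrocks, I., Kutz, O., & Sattler, U. (2006). The even more irresistible SROIQ. In *Proc. KR*.

Kazakov, Y. (2008). RIQ and SROIQ are harder than SHOIQ. In *Proc. KR*.

Kopczyński, E., & Tan, T. (2015). Regular graphs and the spectra of two-variable logic with counting. *SIAM Journal on Computing, 44*(3).

Leroux, J., & Schmitz, S. (2019). Reachability in vector addition systems is primitive-recursive in fixed dimension. In *Proc. LICS*.

Lutz, C., & Manière, Q. (2024). Adding circumscription to decidable fragments of first-order logic: A complexity rollercoaster. In *Proc. KR*.

Lutz, C., Manière, Q., & Nolte, R. (2023). Querying circumscribed description logic knowledge bases. In *Proc. KR*, 482–491.

Nešetřil, J., & Ossona de Mendez, P. (2008). Grad and classes with bounded expansion III. Restricted graph homomorphism dualities. *European Journal of Combinatorics, 29*(4).

Oppen, D. C. (1978). A $2^{2^{2^{pn}}}$ upper bound on the complexity of Presburger arithmetic. *Journal of Computer and System Sciences, 16*(3).

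Pottier, L. (1991). Minimal solutions of linear Diophantine systems: Bounds and algorithms. In *Proc. RTA*.

Pratt-Hartmann, I. (2009). Data-complexity of the two-variable fragment with counting quantifiers. *Information and Computation, 207*(8).

Rosati, R. (2006). On the decidability and finite controllability of query processing in databases with incomplete information. In *Proc. PODS*.

Rudolph, S. (2016). Undecidability results for database-inspired reasoning problems in very expressive description logics. In *Proc. KR*.

Rudolph, S., & Glimm, B. (2010). Nominals, inverses, counting, and conjunctive queries or: Why infinity is your friend! *JAIR, 39*, 429–481.

Schmitz, S. (2016). Complexity hierarchies beyond Elementary. *ACM Transactions on Computation Theory, 8*(1).
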